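\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cC}{\mathcal C}
\newcommand{\sL}{\mathsf L}
\newcommand{\sR}{\mathsf R}
\newcommand{\sK}{\mathsf K}
\newcommand{\sQ}{\mathsf Q}
\newcommand{\sH}{\mathsf H}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\rk}{rk}

\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\newtheorem{construction}[lemma]{Construction}

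\title[The Discrete--Tame--Wild Trichotomy]{Representations of Infinite Posets and Categories\\ The Discrete--Tame--Wild Trichotomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend Drozd's tame--wild theorem to the pointwise finite-dimensional (pwf) representations of an arbitrary poset, and of any small Hom-finite linear category, over an algebraically closed field.
No condition is placed on supports or generators.
The resulting trichotomy answers a question raised by Bauer, Br\"ustle, and Scoccola.
We also show that in the tame case only the representations that are both finitely presented and finitely copresented can depend on a parameter.
Every other indecomposable is specified by its dimension function and one choice from a finite set for each finite subcategory, and no new ones appear when the field is enlarged.
\end{abstract}

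\maketitle
\tableofcontents

\section*{Introduction}
\subsection*{History}
Drozd proved that a finite-dimensional algebra over an algebraically closed field is either tame or wild \cite{Drozd,CB88}.
In the first case the indecomposable modules of each dimension lie in finitely many one-parameter families.
In the second case their classification contains that of pairs of matrices up to simultaneous conjugation.
Setting apart the algebras of finite type gives the usual trichotomy.
The types of the finite posets were determined in \cite{Loupias,Les}.

Persistent homology and continuous cluster theory lead to infinite posets and their pointwise finite-dimensional (pwf) representations.
These are direct sums of indecomposables \cite{GR,BCB}, and the indecomposables have been studied one shape at a time.
Crawley-Boevey showed that for $\R$ they are given by intervals \cite{CB15}.
Igusa, Rock, and Todorov treated continuous quivers of type $A$ \cite{IRT}, and Hanson and Rock treated the circle, where one-parameter families appear \cite{HR}.
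Paquette, Rock, and Y{\i}ld{\i}r{\i}m considered quivers whose arrows are replaced by totally ordered sets and proposed notions of finite and tame type for them \cite{PRY}.
At the other extreme, $\R^2$ contains wild finite subposets.

In their survey \cite{BBS}, Bauer, Br\"ustle, and Scoccola point out that no trichotomy is known for infinite posets.
They note that the three types would have to be redefined, since $\R$ should belong to the simplest one despite having uncountably many indecomposables.

\subsection*{Contributions}
We give such a trichotomy.
Let $k$ be an algebraically closed field and let $\cC$ be a small $k$-linear category with finite-dimensional Hom spaces.
For example, $\cC$ may come from any poset.
We call a finite set $F$ of objects a \emph{window} and write $V_F$ for the restriction of a representation $V$ to $F$.

We say $\cC$ is \emph{tame} if, for each window $F$ and each $n$, the indecomposable pwf representations $V$ with $\dim V_F\le n$ fall into two parts.
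The first part is covered by finitely many one-parameter families of representations of all of $\cC$.
The second part has only finitely many restrictions to $F$, up to isomorphism.
If no families are ever needed we say $\cC$ is \emph{discrete}.
Every continuous quiver of type $A$ is discrete, since an interval can meet a window in only finitely many ways.
We say $\cC$ is \emph{wild} if it receives an exact representation embedding from the modules over $k\langle a,b\rangle$ that remains an embedding on some window.
When $\cC$ is finite these are the classical notions. (See Definition \ref{def:types}.)

\begin{thm}[Theorem \ref{thm:main}]\label{intro:main}
The category $\cC$ is either tame or wild, and not both.
It is wild if and only if some finite full subcategory is wild.
It is discrete if and only if every finite full subcategory has finite representation type.
\end{thm}

Thus the type of any poset can be read off from the known types of its finite subposets.
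We use Drozd's theorem for each window, and the difficulty is to pass from the windows to $\cC$.
An indecomposable may decompose on every large window.
Moreover, each time an object is added to a window, more members of a given family may behave exceptionally, and there may be at least as many objects as scalars.
Our main technical result (Proposition \ref{prop:family}) bounds the number of exceptional members \emph{independently of the rest of the category}, as long as that category is not wild.

The same result describes the indecomposables in the tame case.
We call a representation \emph{finitely determined} if it is both finitely presented and finitely copresented.
On a circle with two sinks and two sources, these are the representations given by a monodromy matrix.
The next theorem says that the division into monodromy representations and intervals has an analogue in every tame category.

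\begin{thm}[Theorems \ref{thm:classification} and \ref{thm:AR}]\label{intro:structure}
Let $\cC$ be tame.
\begin{enumerate}
\item For each window $F$ and each $n$ there is a finite list of representations of $F$ with the following property.
If $V$ is an indecomposable pwf representation, $\dim V_F\le n$, and $V_F$ is not on the list, then $V$ is induced from $V_F$, it is finitely determined, and there is an Auslander--Reiten sequence $0\to V\to E\to V\to 0$.
\item The indecomposable pwf representations with a given dimension function that are not finitely determined are classified by an explicit subset of an inverse limit of finite sets.
\end{enumerate}
\end{thm}

Our last theorem characterizes the three types without mentioning windows.
Let $p(\cC)$ be the supremum of the transcendence degrees over $k$ needed to define the indecomposable pwf representations over algebraically closed extensions of $k$.

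\begin{thm}[Theorem \ref{thm:fields}]\label{intro:fields}
We have $p(\cC)=0$ if $\cC$ is discrete, $p(\cC)=1$ if $\cC$ is tame but not discrete, and $p(\cC)=\infty$ if $\cC$ is wild.
If $\cC$ is tame, an indecomposable pwf representation over such an extension is either defined over $k$ or finitely determined.
\end{thm}

In Section \ref{sec:requirement} we show that one cannot obtain a dichotomy by fixing a dimension function instead of a window, and that Hom-finiteness is needed.
Section \ref{sec:relation} compares our results and methods with earlier work.

\section{Hom-Finite Categories and Their Representation Types}

\noindent Throughout, $k$ is algebraically closed, $\Gamma=k\langle a,b\rangle$ is the free algebra, and unadorned tensor products are over $k$.
Modules are always counted up to isomorphism.

\subsection{Representations and Windows}
We begin by fixing terminology.

\begin{definition}
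A small $k$-linear category $\cC$ is \underline{Hom-finite} if every space $\cC(x,y)$ is finite-dimensional.
A \underline{representation} is a $k$-linear functor $V$ from $\cC$ to vector spaces.
It is \underline{pwf} if each $V(x)$ is finite-dimensional, and then $x\mapsto\dim V(x)$ is its \underline{dimension function}.

We say $V$ is \underline{finitely presented} if it is the cokernel of a morphism between finite sums of representations $\cC(x,-)$.
It is \underline{finitely copresented} if it is the kernel of a morphism between finite sums of representations $D\cC(-,x)$, where $D=\Hom_k(-,k)$.
It is \underline{finitely determined} if it is both.
\end{definition}

From now on $\cC$ is Hom-finite.
A poset gives such a category, with $\cC(x,y)=k$ if $x\le y$ and $\cC(x,y)=0$ otherwise.

\begin{definition}
For a set $X$ of objects, $\cC_X$ is the full subcategory on $X$ and $V_X$ is the restriction of $V$ to $\cC_X$.
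A \underline{window} is a finite set $F$ of objects.
An \underline{$F$-module} is a representation $U$ of $\cC_F$.
We identify $U$ with the left module $\bigoplus_{x\in F}U(x)$ over the finite-dimensional algebra $B_F=\bigoplus_{x,y\in F}\cC(x,y)$.
Indecomposable $F$-modules are understood to be finite-dimensional.
\end{definition}

\begin{theorem}[{\cite[Theorem 1.1]{BCB}}]\label{thm:KRSA}
Every pwf representation is a direct sum of indecomposables with local endomorphism rings.
\end{theorem}

By Azumaya's theorem the multiplicity of each indecomposable is well defined, and it is clearly finite.

\subsection{Families and the Three Types}
In this subsection we recall the classical results that we use and define the three types.

\begin{definition}
Let $\Lambda$ be a $k$-algebra.
A \underline{$\Lambda$-family} for $\cC$ is a $k$-linear functor $M$ from $\cC$ to finitely generated free right $\Lambda$-modules.
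\begin{enumerate}
\item A \underline{one-parameter family} is a $k[t,f^{-1}]$-family, where $0\ne f\in k[t]$.
Its \underline{members} are the pwf representations $M_\lambda=M/(t-\lambda)M$ with $f(\lambda)\neq0$.
The family is \underline{polynomial} if $f=1$.
It is \underline{moving} if it has infinitely many pairwise nonisomorphic indecomposable members.
\item A $\Gamma$-family $M$ is an \underline{embedding} if the functor $M\otimes_\Gamma-$ on finite-dimensional $\Gamma$-modules preserves indecomposability and takes nonisomorphic modules to nonisomorphic representations.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:classical}
Let $F$ be a window.
\begin{enumerate}
\item \emph{(Drozd \cite{Drozd,CB88}; see also \cite{DS}.)} Exactly one of the following holds.
\begin{itemize}
\item[(T)] For each $n$, all but finitely many indecomposable $F$-modules of dimension at most $n$ are members of finitely many polynomial families for $\cC_F$.
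\item[(W)] There is an embedding for $\cC_F$.
\end{itemize}
Condition \emph{(T)} is unchanged if arbitrary one-parameter families are allowed.
\item \emph{(Second Brauer--Thrall theorem \cite{Bautista,Bongartz}.)} If there are infinitely many indecomposable $F$-modules then there are infinitely many of some fixed dimension.
\item \emph{(Crawley-Boevey \cite[Theorem D]{CB88}.)} In case \emph{(T)}, all but finitely many indecomposable $F$-modules $U$ of each dimension have an Auslander--Reiten sequence $0\to U\to E\to U\to0$.
\item \emph{(Harada--Sai \cite{HS}.)} A composite of $2^n-1$ nonisomorphisms between indecomposable $F$-modules of dimension at most $n$ is zero.
\end{enumerate}
\end{theorem}

We call $F$ a \underline{tame window} in case (T) and a \underline{wild window} in case (W).
In (T) we may discard the families that are not moving.

\begin{definition}\label{def:types}
Let $F$ be a window and $n\geq 0$.
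A \underline{list} for $(F,n)$ consists of finitely many one-parameter families $M^i$ for $\cC$ and finitely many $F$-modules $D^j$ with the following property.
Every indecomposable pwf representation $V$ with $\dim V_F\le n$ satisfies
\[
V\cong M^i_\lambda\ \text{ for some } i,\lambda\qquad\text{or}\qquad V_F\cong D^j\ \text{ for some } j.
\]
\begin{enumerate}
\item $\cC$ is \underline{tame} if every $(F,n)$ has a list.
\item $\cC$ is \underline{discrete} if every $(F,n)$ has a list with no families.
\item $\cC$ is \underline{wild} if there are a $\Gamma$-family $M$ for $\cC$ and a window $F$ such that $M$ and $M_F$ are both embeddings.
\end{enumerate}
\end{definition}

\begin{remark}\label{rem:dual}
The category $\cC$ is wild if and only if $\cC^{\rm op}$ is wild.
Indeed, $\Gamma\cong\Gamma^{\rm op}$ and $DZ\otimes_\Gamma\Hom_\Gamma(M,\Gamma)\cong D(M\otimes_\Gamma Z)$ for every $\Gamma$-family $M$ and finite-dimensional $\Gamma$-module $Z$.
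\end{remark}

\section{The Trichotomy}
In this section we prove Theorem \ref{intro:main}.
An $F$-module has two universal extensions to $\cC$.
We show that if they differ for too many modules then $\cC$ is wild.

\subsection{Sealed and Loose Modules}
We fix a window $F$ through Section \ref{sec:finiteness} and write $B=B_F$.

\begin{construction}
For an $F$-module $U$, possibly infinite-dimensional, define representations of $\cC$ by
\[
\sL U(x)=\cC(-,x)_F\otimes_BU,\qquad \sR U(x)=\Hom_B(\cC(x,-)_F,U).
\]
These are the Kan extensions of $U$, so $\sL$ and $\sR$ are left and right adjoint to restriction.
We have $(\sL U)_F=U=(\sR U)_F$, and hence both functors are fully faithful.
Both commute with direct sums and take finite-dimensional modules to pwf representations.

Let $\theta_U:\sL U\to\sR U$ be the unique morphism that is the identity on $F$, and set
\[
\sK(U)=\ker\theta_U,\qquad \sQ(U)=\coker\theta_U.
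\]
These representations vanish on $F$ and are functorial in $U$.
The letter $\sH$ will stand for either $\sK$ or $\sQ$.
\hfill$\diamond$
\end{construction}

\begin{definition}
An $F$-module $U$ is \underline{sealed} if $\theta_U$ is an isomorphism, and \underline{loose} otherwise.
\end{definition}

\begin{example}
\begin{enumerate}
\item Take the poset $\R$ and $F=\{x_1<\dots<x_m\}$, and put $x_0=-\infty$ and $x_{m+1}=+\infty$.
If $U$ is the indecomposable supported on $x_i,\dots,x_j$, then $\sL U$ and $\sR U$ are the interval representations on $[x_i,x_{j+1})$ and $(x_{i-1},x_j]$.
So $U$ is loose.
\item Take a circle oriented with two sinks and two sources, and let $F$ consist of these four points.
If $x$ is inside the arc from a source $s$ to a sink $s'$, then $\theta_U(x)$ is the map $U(s)\to U(s')$.
So $U$ is sealed exactly when its four maps are invertible.
\end{enumerate}
\end{example}

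\begin{lemma}\label{lem:sealed}
\begin{enumerate}
\item If $V$ is an indecomposable representation and $U$ is a nonzero sealed direct summand of $V_F$, then $V\cong\sL U$.
\item Let $0\to U'\to U\to U''\to0$ be exact with $U'$ and $U''$ sealed.
Then $U$ is sealed and the sequence stays exact after applying $\sL$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The inclusion and projection of $U$ give morphisms $\sL U\to V\to\sR U$.
Their composite is the identity on $F$, so it is $\theta_U$.
Thus $\sL U$ is a nonzero summand of $V$.

(2) Apply the snake lemma to $\theta$, using that $\sL$ is right exact and $\sR$ is left exact.
\end{proof}

\begin{lemma}\label{lem:complex}
For each object $x$ there are matrices $\alpha,\beta,\gamma$ over $B$ that give, for every $F$-module $U$, a complex of vector spaces
\begin{equation}\label{eq:complex}
U^{m_1}\xrightarrow{\ \alpha\ }U^{m_2}\xrightarrow{\ \beta\ }U^{m_3}\xrightarrow{\ \gamma\ }U^{m_4}
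\end{equation}
with natural identifications
\[
\sL U(x)=\coker\alpha,\quad \sR U(x)=\ker\gamma,\quad \sK(U)(x)=\ker\beta/\im\alpha,\quad \sQ(U)(x)=\ker\gamma/\im\beta.
\]
\end{lemma}
\begin{proof}
Finite free presentations of the $B$-modules $\cC(-,x)_F$ and $\cC(x,-)_F$ give $\alpha$ and $\gamma$.
Let $\beta$ be the composite $U^{m_2}\to\sL U(x)\to\sR U(x)\to U^{m_3}$.
It is natural in $U$, so by Yoneda's lemma it is a matrix over $B$.
\end{proof}

\subsection{Sufficient Conditions for Wildness}
Here we turn certain subquotients of $\sK$ and $\sQ$ into embeddings.

\begin{construction}\label{con:W}
Let $Y$ be a subrepresentation of $\sH(U)$.
If $\sH=\sK$, let $W(U,Y)=\sL U/Y$.
If $\sH=\sQ$, let $W(U,Y)$ be the preimage of $Y$ in $\sR U$.
In both cases $W(U,Y)_F=U$, and restriction to $F$ gives a bijection
\begin{equation}\label{eq:hom}
\Hom\big(W(U,Y),W(U',Y')\big)\cong\{h\in\Hom_B(U,U') : \sH(h)(Y)\subseteq Y'\}.
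\end{equation}
To see this for $\sH=\sK$, note that morphisms $\sL U\to W(U',Y')$ correspond by adjunction to morphisms $h:U\to U'$.
The one corresponding to $h$ kills $Y$ exactly when $\sK(h)(Y)\subseteq Y'$.
The case $\sH=\sQ$ is dual.
\hfill$\diamond$
\end{construction}

\begin{proposition}\label{prop:star}
Let $U_1,\dots,U_m$ be pairwise nonisomorphic indecomposable $F$-modules.
Let $H_i''\subseteq H_i'\subseteq\sH(U_i)$ be subrepresentations such that $\sH(h)(H'_i)\subseteq H''_j$ for all $i,j$ and every nonisomorphism $h:U_i\to U_j$.
Put $S_i=H_i'/H_i''$.
Then $\cC$ is wild in each of the following cases.
\begin{itemize}
\item[(a)] $m=1$ and $S_1=T_1\oplus\dots\oplus T_5$ with every $T_j\ne0$.
\item[(b)] $m=5$ and $S_1,\dots,S_5$ are all isomorphic to one representation $S\neq0$.
\end{itemize}
\end{proposition}
\begin{proof}
To each $\Gamma$-module $Z$ we attach vector spaces $X_i(Z)$ and a subrepresentation $\overline Y(Z)$ of $\bigoplus_iS_i\otimes X_i(Z)$.

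In case (a), let $X_1(Z)=Z^2$ and $\overline Y(Z)=\bigoplus_jT_j\otimes Z_j$.
Here $Z_1,\dots,Z_5\subseteq Z^2$ are $Z\oplus0$, $0\oplus Z$, and the graphs of $1$, $a$, and $b$.

In case (b), let every $X_i(Z)$ be $Z$ and let $\overline Y(Z)=S\otimes Z_0$, where
\[
Z_0=\{(u,\ v,\ u+v,\ u+av,\ u+bv):u,v\in Z\}\subseteq Z^5.
\]

Consider linear maps $h_i:X_i(Z)\to X_i(Z')$.
Then $\bigoplus_i1\otimes h_i$ takes $\overline Y(Z)$ into $\overline Y(Z')$ if and only if $h_i=X_i(g)$ for all $i$, for some $\Gamma$-homomorphism $g:Z\to Z'$.
Indeed, the first three subspaces in (a), or the first three coordinates in (b), force the $h_i$ to come from a single linear map $g$.
The last two say that $g$ commutes with $a$ and $b$.

Let $U(Z)=\bigoplus_iU_i\otimes X_i(Z)$.
Let $Y(Z)$ be the preimage of $\overline Y(Z)$ in $\bigoplus_iH_i'\otimes X_i(Z)\subseteq\sH(U(Z))$, and put $W(Z)=W(U(Z),Y(Z))$.
This is a $k$-linear functor of $Z$.

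\smallskip
Claim 1: $M=W(\Gamma)$ is a $\Gamma$-family and $W\cong M\otimes_\Gamma-$.

Call a functor from $\Gamma$-modules to vector spaces elementary if it is isomorphic to $Z\mapsto Z^s$ for some finite $s$.
The subspaces $Z_j$, the quotients $Z^2/Z_j$ in (a), and the quotient $Z^5/Z_0$ in (b) are elementary.
Fix an object $x$.
If $\sH=\sK$, then $W(Z)(x)$ is an extension of the two elementary functors
\[
\bigoplus_i(\sL U_i/H_i')(x)\otimes X_i(Z)\qquad\text{and}\qquad\Big(\bigoplus_iS_i(x)\otimes X_i(Z)\Big)\Big/\,\overline Y(Z)(x).
\]
If $\sH=\sQ$, it is an extension of the elementary functors $\overline Y(Z)(x)$ and $\bigoplus_iW(U_i,H_i'')(x)\otimes X_i(Z)$.
So $W$ is exact and commutes with direct sums, and $W(\Gamma)(x)$ is a finitely generated free right $\Gamma$-module.
The claim follows from the Eilenberg--Watts theorem.

\smallskip
Claim 2: $M$ is an embedding.

Let $Z$ and $Z'$ be finite-dimensional.
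Since $\End(U_i)=k\oplus\rad\End(U_i)$, each morphism $U(Z)\to U(Z')$ is uniquely of the form $(\bigoplus_i1\otimes h_i)+h'$ with $h'$ a radical morphism.
By hypothesis $\sH(h')$ takes $Y(Z)$ into $\bigoplus_iH_i''\otimes X_i(Z')$, which lies in $Y(Z')$.
Thus \eqref{eq:hom} gives
\[
\Hom(W(Z),W(Z'))=\Hom_\Gamma(Z,Z')\oplus\rad(U(Z),U(Z')).
\]
The projection to the first summand respects identities and composition, so $W(Z)\cong W(Z')$ implies $Z\cong Z'$.
For $Z=Z'$ the kernel of the projection is nilpotent.
So $\End W(Z)$ is local whenever $\End_\Gamma Z$ is local.
This proves Claim 2.

\smallskip
Finally, choose a window $F'\supseteq F$ on which every $T_j$ is nonzero in case (a), or on which $S$ is nonzero in case (b).
The formulas for $\sL$ and $\sR$ show that our constructions commute with restriction to $\cC_{F'}$, and the hypotheses still hold there.
By Claim 2 for $\cC_{F'}$, the family $M_{F'}$ is also an embedding.
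\end{proof}

\subsection{Finiteness of Loose Modules}\label{sec:finiteness}
In this subsection we assume that $\cC$ is not wild.
Each case of Proposition \ref{prop:star} then gives a finiteness statement, and we combine the two in Proposition \ref{prop:family}.

We use two facts about simple representations.
First, if $0\ne v\in T(x)$, then the subrepresentation generated by $v$ has a simple quotient that is nonzero at $x$, by Zorn's lemma.
Second, there are at most $\dim\cC(x,x)$ simple representations that are nonzero at $x$.
This is because a direct sum of finitely many pairwise nonisomorphic ones is a quotient of $\cC(x,-)$.

\begin{lemma}\label{lem:one object}
For each object $x$ and each $n$, only finitely many indecomposable $F$-modules $U$ of dimension at most $n$ have $\sH(U)(x)\neq0$.
\end{lemma}
\begin{proof}
Let $\mathcal U$ be a set of representatives of the indecomposables of dimension at most $n$.
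For $U\in\mathcal U$, let $\sH^j(U)$ be the sum of the images of the maps $\sH(h)$, where $h$ is a composite of $j$ nonisomorphisms in $\mathcal U$ ending at $U$.
By Theorem \ref{thm:classical} (4),
\[
\sH(U)=\sH^0(U)\supseteq\sH^1(U)\supseteq\dots\supseteq\sH^{2^n-1}(U)=0.
\]
A nonisomorphism $U\to U'$ takes $\sH^j(U)$ into $\sH^{j+1}(U')$.

If $\sH(U)(x)\ne0$, then some $\sH^j(U)/\sH^{j+1}(U)$ has a simple subquotient $S$ with $S(x)\neq0$.
There are only finitely many possible pairs $(j,S)$.
By Proposition \ref{prop:star} (b), each pair occurs for at most four $U\in\mathcal U$.
\end{proof}

\begin{definition}
The \underline{width} $w(T)$ of a representation $T$ is the supremum of the integers $m$ such that some subquotient of $T$ is a direct sum of $m$ simple representations.
\end{definition}

We have $w(T)\le w(T')+w(T/T')$ for $T'\subseteq T$.
If a direct sum of $m$ nonzero representations is a subquotient of $T$, then $w(T)\ge m$.

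\begin{lemma}\label{lem:width}
For every finite-dimensional $F$-module $U$ we have $w(\sH(U))\le4\dim U$.
\end{lemma}
\begin{proof}
We may assume $U$ is indecomposable.
The ideal $J=\rad\End(U)$ is nilpotent and acts faithfully on $U$, so $J^{\dim U}=0$.
By Proposition \ref{prop:star} (a), each quotient $J^i\sH(U)/J^{i+1}\sH(U)$ has width at most $4$.
\end{proof}

Lemma \ref{lem:one object} leaves open that each member of a family is loose at a different object.
We rule this out by finding a single finite-dimensional module that detects the loose members at all objects at once.

\begin{proposition}\label{prop:family}
Let $N=k[t]^r$ be a moving polynomial family for $\cC_F$, on which $B$ acts by matrices with entries of degree at most $\delta$.
Then $N_\lambda$ is loose for at most $24\delta r$ values of $\lambda$.
If $f$ is the product of the $t-\lambda$ over these values, then $M=(\sL N)[f^{-1}]$ is a one-parameter family for $\cC$, and $M_\lambda\cong\sL(N_\lambda)$ whenever $f(\lambda)\neq0$.
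\end{proposition}
\begin{proof}
We regard $N$ as an infinite-dimensional $F$-module with an endomorphism $t$.
For each object $x$, the complex \eqref{eq:complex} for $N$ is given by matrices $\alpha(t),\beta(t),\gamma(t)$ over $k[t]$.
Their sizes depend on $x$, but their entries always have degree at most $\delta$.
Substituting $t=\lambda$ gives the complex for $N_\lambda$.
We say a matrix drops at $\lambda$ if its rank at $\lambda$ is less than its rank over $k(t)$.

\smallskip
Claim 1: $N_\lambda$ is loose if and only if, for some $x$, one of $\alpha,\beta,\gamma$ drops at $\lambda$.

Fix $x$. The map $\theta_{N_\lambda}(x)$ is bijective exactly when
\[
\rk\alpha(\lambda)+\rk\beta(\lambda)=m_2r\qquad\text{and}\qquad\rk\beta(\lambda)+\rk\gamma(\lambda)=m_3r.
\]
Since $N$ is moving, Lemma \ref{lem:one object} for $\sK$ and $\sQ$ shows that this happens for at least one $\lambda$.
The ranks over $k(t)$ are no smaller.
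Their sums are at most $m_2r$ and $m_3r$ because \eqref{eq:complex} is a complex.
So the two equalities hold over $k(t)$, and the claim follows.

\smallskip
Now let $U\subseteq N$ be the $B$-submodule generated by the vectors whose entries have degree less than $\delta$.
Its elements have entries of degree less than $2\delta$, so $\dim U\le2\delta r$.
Let $T_\lambda\subseteq\sH(N)$ be the kernel of $t-\lambda$.
It is a subrepresentation, and the sum of the $T_\lambda$ is direct.

\smallskip
Claim 2: The image of $\sH(U)\to\sH(N)$ contains every $T_\lambda$.

Fix $x$. Write $\partial=\alpha$ if $\sH=\sK$ and $\partial=\beta$ if $\sH=\sQ$.
An element of $T_\lambda(x)$ is represented by a cycle $z$ such that $(t-\lambda)z=\partial y$ for some $y$.
Write $y=y_0+(t-\lambda)y_1$, where $y_0$ has constant entries.
Then
\[
(t-\lambda)(z-\partial y_1)=\partial y_0.
\]
The right side has entries of degree at most $\delta$, so $z-\partial y_1$ has entries of degree less than $\delta$.
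Thus $z-\partial y_1$ is a cycle of the complex for $U$, and it represents the same class as $z$.
This proves Claim 2.

\smallskip
So $\bigoplus_\lambda T_\lambda$ is a subquotient of $\sH(U)$.
By Lemma \ref{lem:width}, at most $8\delta r$ of the $T_\lambda$ are nonzero.
If $\partial$ drops at $\lambda$ for some $x$, then $\coker\partial$ has a nonzero element killed by $t-\lambda$, by the Smith normal form.
The next term of the complex is torsion-free, so this element lies in $\sH(N)(x)$ and $T_\lambda\ne0$.
Hence there are at most $8\delta r$ values of $\lambda$ at which $\alpha$ drops for some $x$, and likewise for $\beta$.

For $\gamma$ we pass to $\cC^{\rm op}$, which is not wild by Remark \ref{rem:dual}, and to the transposed family $\Hom_{k[t]}(N,k[t])$.
The chosen presentation of $\cC(x,-)_F$ now computes the left Kan extension at $x$, so the transpose of $\gamma(t)$ takes the place of $\alpha(t)$.
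Thus the same bound holds for $\gamma$.
By Claim 1, at most $24\delta r$ members are loose.

For every $x$, the matrix $\alpha$ drops only at roots of $f$.
Therefore $M(x)=(\coker\alpha)[f^{-1}]$ is free of finite rank.
Finally, $M_\lambda\cong\sL(N_\lambda)$ since $\sL$ is right exact.
\end{proof}

\subsection{The Trichotomy Theorem}
We need one more step.
The functor $\sL$ need not be exact, so it need not take an embedding for a window to a $\Gamma$-family for $\cC$.
Sealed modules allow us to correct this.

\begin{lemma}\label{lem:wild window}
If $\cC$ has a wild window then $\cC$ is wild.
\end{lemma}
\begin{proof}
Let $N$ be an embedding for $\cC_F$ and suppose $\cC$ is not wild.
Let $k_\lambda$ be the one-dimensional $\Gamma$-module with $a=\lambda$ and $b=0$.
The modules $N\otimes_\Gamma k_\lambda$ are the members of a moving polynomial family.
By Proposition \ref{prop:family} we may fix $\lambda$ such that $U=N\otimes_\Gamma k_\lambda$ is sealed.

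For a $\Gamma$-module $Z$, let $\Phi Z=Z^3$ with
\[
a(z_1,z_2,z_3)=\lambda(z_1,z_2,z_3)+(0,z_1,z_2),\qquad b(z_1,z_2,z_3)=(0,az_1,bz_2).
\]
A homomorphism $\Phi Z\to\Phi Z'$ commutes with $a-\lambda$, so it is a triangular block matrix with one map $g:Z\to Z'$ repeated along the diagonal.
Commuting with $b$ forces $g$ to be a $\Gamma$-homomorphism.
So $\Phi$ preserves indecomposability and nonisomorphism of finite-dimensional modules.
Thus $N'=N\otimes_\Gamma\Phi\Gamma$ is an embedding for $\cC_F$.

The bimodule $\Phi\Gamma$ has a filtration with three factors $k_\lambda\otimes\Gamma$.
So $N'$ has a filtration by bimodules with three factors $U\otimes\Gamma$, and these are sealed.
By Lemma \ref{lem:sealed} (2), $M=\sL N'$ has a filtration with three factors $\sL U\otimes\Gamma$.
Hence $M$ is a $\Gamma$-family.
We have $M_F=N'$ and $M\otimes_\Gamma Z\cong\sL(N'\otimes_\Gamma Z)$.
Since $\sL$ is fully faithful, $M$ is an embedding.
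So $\cC$ is wild, a contradiction.
\end{proof}

\begin{theorem}\label{thm:main}
Let $\cC$ be Hom-finite. Then the following are equivalent.
\begin{enumerate}
\item $\cC$ is tame.
\item Every window is tame.
\item $\cC$ is not wild.
\end{enumerate}
If they hold, then for each $(F,n)$ there are only finitely many loose indecomposable $F$-modules of dimension at most $n$.
Their number, and the size of a smallest list for $(F,n)$, are bounded in terms of $B_F$ and $n$ alone.

Furthermore, $\cC$ is discrete if and only if every $B_F$ has finite representation type.
\end{theorem}
\begin{proof}
\textbf{Outline}: In Part 1 we prove (1) $\Rightarrow$ (2) $\Rightarrow$ (3).
In Part 2 we prove (3) $\Rightarrow$ (1) and the bounds.
In Part 3 we treat the discrete case.

\textbf{Part 1}: Take a list $(M^i,D^j)$ for $(F,n)$.
If $U$ is an indecomposable $F$-module of dimension at most $n$, then $\sL U$ is an indecomposable pwf representation with restriction $U$.
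So $U$ is a member of some $(M^i)_F$ or is one of the $D^j$.
Thus (1) implies (2).
A wild category has a wild window by definition, so (2) implies (3) by Theorem \ref{thm:classical} (1).

\textbf{Part 2}: Suppose $\cC$ is not wild and fix $(F,n)$.
By Lemma \ref{lem:wild window}, $F$ is a tame window.
Choose moving polynomial families $N^1,\dots,N^s$ for $\cC_F$ and a finite set $\mathcal E_0$ of $F$-modules that together contain all indecomposables of dimension at most $n$.
This choice depends only on $B_F$ and $n$.
Let $\mathcal E$ consist of $\mathcal E_0$ and the loose members of the $N^i$.
By Proposition \ref{prop:family}, the size of $\mathcal E$ is bounded in terms of $B_F$ and $n$.
It contains every loose indecomposable of dimension at most $n$.

Let $M^i$ be the one-parameter family for $\cC$ that Proposition \ref{prop:family} attaches to $N^i$.
Let the $D^j$ be the direct sums of modules in $\mathcal E$ that have dimension at most $n$.
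Suppose $V$ is an indecomposable pwf representation with $\dim V_F\le n$ and $V_F$ is none of the $D^j$.
Then $V_F$ has an indecomposable summand outside $\mathcal E$, which must be a sealed member $N^i_\lambda$.
By Lemma \ref{lem:sealed} (1), $V\cong\sL(N^i_\lambda)\cong M^i_\lambda$.
So $(M^i,D^j)$ is a list.

\textbf{Part 3}: If $\cC$ is discrete, the argument of Part 1 shows that there are finitely many indecomposable $F$-modules of each dimension.
By Theorem \ref{thm:classical} (2), $B_F$ has finite type.
Conversely, if $B_F$ has finite type then there are only finitely many $F$-modules of dimension at most $n$, and they form a list.
\end{proof}

\begin{example}
\begin{enumerate}
\item A finite subposet of a continuous quiver of type $A$ is a disjoint union of quivers of type $A$. So these continuous quivers are discrete.
\item Order $\R\times\{0,1\}$ by $(s,i)<(s',j)$ if and only if $s<s'$.
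This poset branches at every height.
The incidence algebra of finitely many of its levels is clannish, hence tame \cite{CB89}, and two levels form a quiver of type $\widetilde A_3$.
So the poset is tame but not discrete.
\item The poset $\R^2$ contains five incomparable points and a common upper bound. So it is wild.
\end{enumerate}
\end{example}

\subsection{More on Windows and the Hom-Finite Requirement}\label{sec:requirement}
One might try to define tameness by asking for finitely many families, and finitely many exceptions, for each dimension function.
The next example shows that this condition is not the opposite of wildness.

\begin{example}
Let $\cC$ have objects $\Z$ and arrows $u_i:i\to i+1$ and $v_i:i+1\to i$, with all paths of length two equal to zero.
Each $B_F$ has radical square zero and its separated quiver is a union of quivers of type $A$.
So $\cC$ is discrete.

Put $k$ at every object and, for each $i$, let one of $u_i,v_i$ act by $1$ and the other by $0$.
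This gives uncountably many nonisomorphic indecomposables with the same dimension function.
In a one-parameter family of rank one at each object, $u_iv_i=0$ forces one of $u_i,v_i$ to vanish identically.
So a family contains at most one of these indecomposables.
\end{example}

\begin{example}
Theorem \ref{thm:main} fails without Hom-finiteness.
Let $\cC$ have one object, whose endomorphism ring $A$ is the coordinate ring of an affine elliptic curve.
The indecomposable pwf representations are the modules $A/\mathfrak m^j$ for maximal ideals $\mathfrak m$.
They depend on only one parameter, so $\cC$ is not wild.
However, every map from a rational curve to an elliptic curve is constant.
So the one-dimensional modules have no list.
\end{example}

\begin{remark}
The window in the definition of wildness strengthens the statement that a category which is not tame is wild.
We also use it to show that the two cases exclude each other.
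We do not know whether the existence of an embedding for $\cC$ alone implies that $\cC$ is wild.
\end{remark}

\subsection{Relation to Other Tame--Wild Theorems}\label{sec:relation}
Drozd's theorem has been extended to several infinite settings.
Dowbor and Skowro\'nski showed that tameness of the finite-dimensional representations of a locally bounded category can be tested on finite full subcategories \cite{DS}.
Gabriel, Nazarova, Roiter, Sergeichuk, and Vossieck treated subspace problems over aggregates \cite{GNRSV}, and Iovanov studied finite-dimensional comodules \cite{Iovanov}.
In each case an individual object is described by a finite amount of data.
In contrast, a pwf representation need not be finitely generated, as open intervals in $\R$ already show.
The reduction in \cite{PRY} does apply to all pwf representations of a thread quiver.
It replaces each thread by a finite one, and so depends on the category being built from threads.

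Several of our tools are classical.
The two cases of Proposition \ref{prop:star} are forms of the five subspace problem, used as in the theory of poset representations and vector space categories \cite{Nazarova,Ringel}.
Keller and Scherotzke use the kernel and cokernel of $\theta$ to describe representations with a given restriction \cite{KS}.
Dowbor uses Kan extensions of periodic representations to detect wildness for Galois coverings \cite{Dowbor}.
Section \ref{sec:classification} begins with standard compactness arguments.
To our knowledge the finiteness results of Section \ref{sec:finiteness} are new.

\section{Representations of Tame Categories}
In this section we prove Theorems \ref{intro:structure} and \ref{intro:fields} and apply them to posets and graded algebras.
Since the window now varies, we write $\sL_F$ and $\sR_F$.

\subsection{Classification of Indecomposables}\label{sec:classification}
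We first show, for any Hom-finite $\cC$, how pwf representations are assembled from their restrictions.

\begin{lemma}\label{lem:stable}
Let $V,W$ be pwf and let $F$ be a window.
For every sufficiently large window $F'\supseteq F$, each morphism $V_{F'}\to W_{F'}$ agrees on $F$ with a morphism $V\to W$.
\end{lemma}
\begin{proof}
For each window $E$ let $P_E=D\Hom(V_E,W_E)$.
Then $\Hom(V,W)$ is the dual of the directed colimit $P$ of the $P_E$.
Since $P_F$ is finite-dimensional, $P_F\to P$ and $P_F\to P_{F'}$ have the same kernel for large $F'$.
So their duals have the same image.
\end{proof}

\begin{definition}
A \underline{system} assigns to each window $F$ an isomorphism class $U^F$ of finite-dimensional $F$-modules, such that $(U^{F'})_F\cong U^F$ whenever $F\subseteq F'$.
A system is \underline{connected} if it is nonzero and each $F$ lies in some $F'$ such that at most one term in a decomposition of $U^{F'}$ into indecomposables is nonzero on $F$.
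\end{definition}

\begin{proposition}\label{prop:glue}
The map $V\mapsto(V_F)_F$ is a bijection from isomorphism classes of pwf representations to systems.
The indecomposables correspond to the connected systems.
\end{proposition}
\begin{proof}
Suppose $V_F\cong W_F$ for all $F$.
Let $X$ be indecomposable, let $X^m$ be a summand of $V$, and choose $x$ with $X(x)\ne0$.
By Lemma \ref{lem:stable} there are morphisms $V\to W\to V$ whose composite is the identity at $x$.
The composite
\[
X^m\to V\to W\to V\to X^m
\]
differs from the identity by a matrix of endomorphisms of $X$ that vanish at $x$.
These lie in the radical of the local ring $\End X$, so the composite is invertible.
Thus $X^m$ is a summand of $W$.
By symmetry and Theorem \ref{thm:KRSA}, $V\cong W$.

We prove surjectivity by induction on the cardinality $\kappa$ of the set of objects.
The finite case is clear.
If $\kappa$ is infinite, well-order the objects in order type $\kappa$ and let $I_\nu$ be the initial segment of length $\nu\le\kappa$.
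We construct representations $V^\nu$ of $\cC_{I_\nu}$ that realize the system on $I_\nu$ and extend one another.
At a limit ordinal we take the union, noting that each window of $I_\nu$ lies in an earlier segment.
For a successor, $I_{\nu+1}$ has cardinality less than $\kappa$, so the system has a realization on $I_{\nu+1}$.
Its restriction to $I_\nu$ is isomorphic to $V^\nu$ by the first paragraph.
We transport the structure along this isomorphism to obtain $V^{\nu+1}$.
Then $V^\kappa$ realizes the system.

If $V$ is indecomposable, the image of $\End V$ in $\End V_F$ is local or zero.
For $F'$ as in Lemma \ref{lem:stable}, every idempotent of $\End V_{F'}$ therefore restricts to $0$ or $1$ on $F$.
So the system is connected.
If $V=V'\oplus V''$ with both summands nonzero, then connectedness fails for any $F$ that meets both supports.
\end{proof}

\begin{lemma}\label{lem:determined}
For an indecomposable pwf representation $V$ the following are equivalent.
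\begin{enumerate}
\item $V$ is finitely determined.
\item Some restriction $V_F$ has a nonzero sealed summand.
\item $V\cong\sL_FU$ for some window $F$ and sealed indecomposable $F$-module $U$.
\end{enumerate}
\end{lemma}
\begin{proof}
The functor $\sL_F$ is right exact and takes $\cC(x,-)_F$ to $\cC(x,-)$ for $x\in F$.
So $\sL_FU$ is finitely presented for finite-dimensional $U$.
Also, $\sL_F(V_F)\to V$ is an isomorphism whenever $V$ has a finite presentation that uses only objects of $F$.
The dual statements hold for $\sR_F$.
This gives (3) $\Rightarrow$ (1).
It also shows that if (1) holds then $V_F$ is sealed for large $F$, which gives (2).
Finally, (2) $\Rightarrow$ (3) is Lemma \ref{lem:sealed} (1).
\end{proof}

For a dimension function $d$ and a window $F$, let $\mathcal L_F(d)$ be the set of isomorphism classes of $F$-modules that have dimension $d(x)$ at each $x\in F$ and whose indecomposable summands are all loose.
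Let $\mathcal S_F(d)\subseteq\mathcal L_F(d)$ consist of the classes whose restriction to each $E\subseteq F$ lies in $\mathcal L_E(d)$.
The sets $\mathcal S_F(d)$ form an inverse system under restriction.

\begin{theorem}\label{thm:classification}
Let $\cC$ be tame. Then every set $\mathcal S_F(d)$ is finite.
The indecomposable pwf representations with dimension function $d$ that are not finitely determined correspond bijectively to the connected systems in $\varprojlim_F\mathcal S_F(d)$.
Each remaining indecomposable is $\sL_FU$ for a sealed indecomposable module $U$ over one of the tame algebras $B_F$.
\end{theorem}
\begin{proof}
Finiteness follows from Theorem \ref{thm:main}.
The rest follows from Proposition \ref{prop:glue} and Lemma \ref{lem:determined}.
\end{proof}

\subsection{Auslander--Reiten Sequences}
Some indecomposable representations of a continuous quiver of type $A$ neither begin nor end an Auslander--Reiten sequence of finitely generated representations \cite{IRT}.
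We show that, seen through any one window, almost all indecomposables of a tame category have the simplest possible sequence.

Recall that a nonsplit exact sequence $0\to V\to E\to V'\to0$ with indecomposable end terms is an \underline{Auslander--Reiten sequence} if every morphism out of $V$ that is not a section, and every morphism into $V'$ that is not a retraction, factors through $E$.

\begin{theorem}\label{thm:AR}
Let $\cC$ be tame.
For each $(F,n)$ there is a finite set $\mathcal D$ of $F$-modules with the following property.
Let $V$ be an indecomposable pwf representation with $\dim V_F\le n$ and $V_F\notin\mathcal D$.
Then $V\cong\sL_F(V_F)$, $V$ is finitely determined, and there is an Auslander--Reiten sequence $0\to V\to E\to V\to0$ of pwf representations.
\end{theorem}
\begin{proof}
By Theorems \ref{thm:main} and \ref{thm:classical} (3), all but finitely many indecomposable $F$-modules $U$ of dimension at most $n$ are sealed and have an Auslander--Reiten sequence $0\to U\to U'\to U\to0$.
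Let $\mathcal D$ consist of the direct sums of the exceptions that have dimension at most $n$.

If $V_F\notin\mathcal D$, then $V_F$ has a summand $U$ that is not an exception.
By Lemmas \ref{lem:sealed} and \ref{lem:determined}, $V\cong\sL_FU$ is finitely determined, $V_F\cong U$, and
\[
0\to V\to\sL_FU'\to V\to0
\]
is exact with $\sL_FU'\cong\sR_FU'$.
It does not split, because its restriction to $F$ does not split.

Suppose $h:V\to X$ is not a section, where $X$ is pwf.
Then $h_F$ is not a section, since a left inverse $X_F\to U$ would extend to a left inverse $X\to\sR_FU\cong V$ of $h$.
So $h_F$ factors through $U'$, and by adjunction $h$ factors through $\sL_FU'$.
Morphisms into $V$ are handled dually.
\end{proof}

\begin{remark}
The same adjunction shows that an Auslander--Reiten sequence with both end terms $\sL_FU$ restricts to one with both end terms $U$.
The recent preprint \cite{CCWX} proves the converse of Theorem \ref{thm:classical} (3).
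Granting that result, the conclusion of Theorem \ref{thm:AR} characterizes tame categories.
\end{remark}

\subsection{Fields of Definition}
We now count the parameters on which an indecomposable can depend.

\begin{definition}
Let $\Omega\supseteq k$ be algebraically closed.
A representation $V$ of $\Omega\otimes\cC$ is \underline{defined over} an algebraically closed intermediate field $\Omega_0$ if $V\cong\Omega\otimes_{\Omega_0}V_0$ for a representation $V_0$ of $\Omega_0\otimes\cC$.
Let $p(V)$ be the least transcendence degree over $k$ of such a field.
Let $p(\cC)\in\{0,1,\dots,\infty\}$ be the supremum of $p(V)$ over all $\Omega$ and all indecomposable pwf $V$.
\end{definition}

A first-order statement with coefficients in $k$ holds in $k$ if and only if it holds in $\Omega$.
We refer to this consequence of quantifier elimination as \emph{transfer}.
For $F$-modules of bounded dimension, indecomposability, isomorphism, and bijectivity of $\theta_U(x)$ at a fixed object $x$ are first-order conditions.
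For the last of these we use Lemma \ref{lem:complex}.

\begin{theorem}\label{thm:fields}
Let $\cC$ be tame and let $V$ be an indecomposable pwf representation of $\Omega\otimes\cC$ that is not defined over $k$.
Then $V$ is finitely determined, and it is obtained from a one-parameter family for $\cC$ by substituting an element of $\Omega\setminus k$ for $t$.

For any Hom-finite $\cC$,
\[
p(\cC)=\begin{cases}0&\text{if $\cC$ is discrete,}\\ 1&\text{if $\cC$ is tame but not discrete,}\\ \infty&\text{if $\cC$ is wild.}\end{cases}
\]
\end{theorem}
\begin{proof}
Suppose $V$ is not finitely determined.
By Lemma \ref{lem:determined} over $\Omega$, each indecomposable summand $U$ of each $V_F$ is loose.
So $\theta_U(x)$ is not bijective for some $x$.
By Lemma \ref{lem:one object}, finitely many modules over $k$ represent all indecomposables of this dimension that have this property at $x$.
By transfer, the same modules represent all of them over $\Omega$.
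So $U$ is defined over $k$.

Hence $V_F\cong\Omega\otimes U^F$ for $F$-modules $U^F$ over $k$, and these form a system by transfer.
By Proposition \ref{prop:glue}, the system comes from a pwf representation $V_0$ of $\cC$.
By the same proposition over $\Omega$, we have $V\cong\Omega\otimes V_0$, a contradiction.

So $V$ is finitely determined and $V\cong\sL_FU$, where $U$ is indecomposable and not defined over $k$.
By transfer of condition (T), $U\cong N_\lambda$ for a moving polynomial family $N$ over $k$ and some $\lambda\in\Omega\setminus k$.
The polynomial $f$ of Proposition \ref{prop:family} does not vanish at $\lambda$, so $V\cong M_\lambda$ for $M=(\sL_FN)[f^{-1}]$.
This proves the first statement and shows $p(\cC)\le1$ for tame $\cC$.
If $\cC$ is discrete then no window has a moving family, so $p(\cC)=0$.

Suppose $\cC$ is tame but not discrete.
By Theorems \ref{thm:main} and \ref{thm:classical}, some window $F$ has a moving polynomial family $N$.
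Take $\lambda\in\Omega\setminus k$.
A first-order condition over $k$ in one variable holds at $\lambda$ if and only if it holds at infinitely many elements of $k$, and in that case it holds at all but finitely many.
So $N_\lambda$ is indecomposable.
If it were defined over $k$, then all but finitely many members of $N$ would be isomorphic to each other.
Thus $\sL_F(N_\lambda)$ is indecomposable and not defined over $k$, and $p(\cC)=1$.

Finally, suppose $N$ is an embedding for a window $F$.
Choose $\lambda_1,\dots,\lambda_m\in\Omega$ algebraically independent over $k$.
Let $Z=\Omega^m$, where $a$ acts diagonally with entries $\lambda_i$ and $b$ acts by the matrix whose entries are all $1$.
Then $Z$ is indecomposable.
By transfer $N$ remains an embedding over $\Omega$, so $V=\sL_F(N\otimes_\Gamma Z)$ is indecomposable.
Suppose $V$ is defined over $\Omega_0$.
Every automorphism of $\Omega$ over $\Omega_0$ fixes the isomorphism class of $V_F$, hence that of $Z$, and so permutes the $\lambda_i$.
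Thus the $\lambda_i$ are algebraic over $\Omega_0$ and $p(V)\ge m$.
\end{proof}

\subsection{Posets and Graded Algebras}
We close with two special cases.

\begin{cor}
Let $P$ be a poset with no finite subposet that is wild over $\mathbb C$.
Then every indecomposable pwf complex representation of $P$ can be written with matrices of algebraic numbers, or else is finitely determined and can be written with matrices over $\overline{\mathbb Q}(\lambda)$ for a single $\lambda\in\mathbb C$.
\end{cor}
\begin{proof}
By transfer, a window that is wild over $\overline{\mathbb Q}$ is wild over $\mathbb C$.
So $P$ is tame over $\overline{\mathbb Q}$ by Theorem \ref{thm:main}, and Theorem \ref{thm:fields} applies.
\end{proof}

\begin{cor}
Let $A=\bigoplus_{i\ge0}A_i$ be a graded $k$-algebra with each $A_i$ finite-dimensional.
The classification of $\Z$-graded $A$-modules with finite-dimensional components is either tame or wild in the sense of Definition \ref{def:types}, and not both.
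In the tame case, fix a finite range of degrees and the dimensions in that range.
Then the infinite-dimensional indecomposables with these dimensions have only finitely many truncations to that range.
\end{cor}
\begin{proof}
These modules are the pwf representations of the category with objects $\Z$ and $\cC(i,j)=A_{j-i}$.
A finitely presented one is bounded below and a finitely copresented one is bounded above.
So an infinite-dimensional one is not finitely determined.
Now apply Theorems \ref{thm:main} and \ref{thm:AR}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BBS} U.~Bauer, T.~Br\"ustle, and L.~Scoccola, \emph{An algebraic introduction to persistence}, arXiv:2604.07022.

\bibitem{Bautista} R.~Bautista, \emph{On algebras of strongly unbounded representation type}, Comment. Math. Helv. \textbf{60} (1985), 392--399.

\bibitem{Bongartz} K.~Bongartz, \emph{Indecomposables are standard}, Comment. Math. Helv. \textbf{60} (1985), 400--410.

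\bibitem{BCB} M.~B.~Botnan and W.~Crawley-Boevey, \emph{Decomposition of persistence modules}, Proc. Amer. Math. Soc. \textbf{148} (2020), 4581--4596.

\bibitem{CCWX} L.~Chen, Z.~Chen, Y.~Wen, and W.~Xia, \emph{Auslander--Reiten translation and the representation dimension of tame algebras}, arXiv:2611.41684.

\bibitem{CB88} W.~Crawley-Boevey, \emph{On tame algebras and bocses}, Proc. London Math. Soc. \textbf{56} (1988), 451--483.

\bibitem{CB89} W.~Crawley-Boevey, \emph{Functorial filtrations II: clans and the Gelfand problem}, J. London Math. Soc. \textbf{40} (1989), 9--30.

\bibitem{CB15} W.~Crawley-Boevey, \emph{Decomposition of pointwise finite-dimensional persistence modules}, J. Algebra Appl. \textbf{14} (2015), 1550066.

\bibitem{Dowbor} P.~Dowbor, \emph{Non-orbicular modules for Galois coverings}, Colloq. Math. \textbf{89} (2001), 241--310.

\bibitem{DS} P.~Dowbor and A.~Skowro\'nski, \emph{On the representation type of locally bounded categories}, Tsukuba J. Math. \textbf{10} (1986), 63--72.

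\bibitem{Drozd} Yu.~A.~Drozd, \emph{Tame and wild matrix problems}, Lecture Notes in Math. \textbf{832}, Springer, 1980, 242--258.

\bibitem{GNRSV} P.~Gabriel, L.~A.~Nazarova, A.~V.~Roiter, V.~V.~Sergeichuk, and D.~Vossieck, \emph{Tame and wild subspace problems}, Ukrainian Math. J. \textbf{45} (1993), 335--372.

\bibitem{GR} P.~Gabriel and A.~V.~Roiter, \emph{Representations of finite-dimensional algebras}, Springer, 1997.

\bibitem{HR} E.~J.~Hanson and J.~D.~Rock, \emph{Decomposition of pointwise finite-dimensional $\mathbb S^1$ persistence modules}, J. Algebra Appl. \textbf{23} (2024).

\bibitem{HS} M.~Harada and Y.~Sai, \emph{On categories of indecomposable modules I}, Osaka J. Math. \textbf{7} (1970), 323--344.

\bibitem{IRT} K.~Igusa, J.~D.~Rock, and G.~Todorov, \emph{Continuous quivers of type $A$ (I): Foundations}, arXiv preprint, 2019.

\bibitem{Iovanov} M.~C.~Iovanov, \emph{The tame-wild dichotomy conjecture for infinite dimensional algebras}, arXiv:1803.00173.

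\bibitem{KS} B.~Keller and S.~Scherotzke, \emph{Graded quiver varieties and derived categories}, J. Reine Angew. Math. \textbf{713} (2016), 85--127.

\bibitem{Les} Z.~Leszczy\'nski, \emph{Representation-tame incidence algebras of finite posets}, Colloq. Math. \textbf{96} (2003), 293--305.

\bibitem{Loupias} M.~Loupias, \emph{Indecomposable representations of finite ordered sets}, Lecture Notes in Math. \textbf{488}, Springer, 1975, 201--209.

\bibitem{Nazarova} L.~A.~Nazarova, \emph{Partially ordered sets of infinite type}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{39} (1975), 963--991.

\bibitem{PRY} C.~Paquette, J.~D.~Rock, and E.~Y{\i}ld{\i}r{\i}m, \emph{Categories of generalized thread quivers}, arXiv:2410.14656.

\bibitem{Ringel} C.~M.~Ringel, \emph{Tame algebras and integral quadratic forms}, Lecture Notes in Math. \textbf{1099}, Springer, 1984.

\end{thebibliography}

\end{document}
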